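\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ball}{ball}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Exact greedy permutations of planar and minor-free graphs\\ in truly subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The greedy permutation, or farthest-first traversal, orders a metric space so that every point is as far as possible from its predecessors. In sparse graphs and in doubling metrics it can be approximated in near-linear time. Computing it exactly is much less well understood. For weighted graphs, subquadratic time was known for bounded treewidth, and the planar case was open. For doubling metrics, near-linear time was known only when the spread is small.

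We compute an exact greedy permutation of a real-weighted $K_h$-minor-free graph in $\tilde O(n^{2-1/(6h-5)})$ expected time, and of a planar graph in $\tilde O(n^{7/4})$ time. For points in $\R^d$ of arbitrary spread we obtain $O(n^{2d/(d+1)+\eps})$ time, and we match this exponent by a reduction from Hopcroft's problem. We also prove that doubling metrics of large spread require $\Omega(n^2)$ distance queries, and that the problem on weighted trees is at least as hard as detecting a negative triangle in a graph with $\Theta(\sqrt n)$ vertices.
\end{abstract}

\section{Introduction}

A simple way to sample a data set is to start from one point, and to keep adding the point that is farthest from the current sample. The resulting order is called the greedy permutation. Rosenkrantz, Stearns and Lewis~\cite{RSL} introduced it in a heuristic for the travelling salesman problem. Gonzalez~\cite{Gon} showed that, for every $k$, its first $k$ points are a $2$-approximate $k$-centre clustering. It has since been used in image sampling, point cloud simplification and motion planning; see~\cite{EHS} for references.

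\begin{problem}[Greedy permutation]
\label{prob:greedy}
Given an $n$-point metric space $P$ and a point $p_1\in P$, order $P$ as $p_1,\ldots,p_n$ so that each $p_{i+1}$ maximises $\dist(p,\{p_1,\ldots,p_i\})$ over all $p\in P$.
\end{problem}

The direct algorithm evaluates $O(n^2)$ distances, or runs Dijkstra's algorithm $n$ times if the metric is given by a graph. Eppstein, Har-Peled and Sidiropoulos~\cite{EHS} study how to do better on graphs. They compute a $(1+\eps)$-approximate greedy permutation of any graph with $m$ edges in $\tilde O(m/\eps)$ expected time. For the exact problem they obtain $\tilde O(n^{3/2})$ time on graphs of bounded treewidth. Their exact algorithm uses orthogonal range searching with one dimension per separator vertex, so it does not extend to planar graphs. This leaves a first question. Can Problem~\ref{prob:greedy} be solved in truly subquadratic time on weighted planar graphs, or on all graphs that exclude a fixed minor?

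Har-Peled and Mendel~\cite{HM} study metrics of constant doubling dimension. They solve Problem~\ref{prob:greedy} in $O(n\log(n\Phi))$ time, where the spread $\Phi$ is the ratio of the largest to the smallest distance. There are also $O(n\log n)$ time algorithms that do not depend on $\Phi$~\cite{CSS,HM}, but the points that they choose are only farthest up to a factor of $1+1/n^{O(1)}$. This leaves a second question. Can the dependence on the spread be removed from the exact algorithm, at least for Euclidean point sets?

\subsection{Contributions}

Our main result is a positive answer to the first question.

\begin{theorem}
\label{thm:minor}
Fix $h\ge3$. A greedy permutation of a $K_h$-minor-free graph with $n$ vertices and positive real edge lengths can be computed in $\tilde O(n^{2-1/(6h-5)})$ expected time.
\end{theorem}

For planar graphs, a different algorithm gives a much better exponent.

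\begin{theorem}
\label{thm:planar}
A greedy permutation of a planar graph with $n$ vertices and positive real edge lengths can be computed in $\tilde O(n^{7/4})$ time.
\end{theorem}

We know of no earlier truly subquadratic bound in either setting. We also show that any exponent below $3/2$, even for trees, yields a truly subcubic algorithm for negative triangle detection (Theorem~\ref{thm:trees}).

For doubling metrics, the answer to the second question is negative. We prove unconditionally that the bound of~\cite{HM} is optimal for all $\Phi\ge n^2$, up to the point where it reaches $n^2$ (Theorem~\ref{thm:doubling}). In $\R^d$ we obtain $O(n^{2d/(d+1)+\eps})$ time for any spread (Theorem~\ref{thm:euclid}). A smaller exponent would also be a smaller exponent for Hopcroft's problem (Theorem~\ref{thm:hopcroft}).

\subsection{Related work}

Abboud et al.~\cite{ACLM} give another near-linear time approximation of the greedy permutation on graphs. Forster and Gr\"osbacher~\cite{FG} compare the exact and approximate traversals experimentally. For Euclidean point sets, Problem~\ref{prob:greedy} can be solved by maintaining a Hausdorff distance under insertions. Chan's data structure~\cite{Chan} does this in sublinear time per insertion, which gives $\tilde O(n^{11/6})$ time in the plane. Theorem~\ref{thm:euclid} lowers this exponent to $4/3+\eps$.

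The closest work in terms of technique is on the diameter problem. For planar graphs, the exponent was reduced to $11/6$ by Cabello~\cite{Cab}, to $5/3$ by Gawrychowski et al.~\cite{GKMSW}, and to $3/2$ by Zheng and Prigan~\cite{ZP}, whose data structure we use. For unweighted minor-free graphs, Ducoffe, Habib and Viennot~\cite{DHV} obtain subquadratic time by combining $r$-divisions with vertex orders in which balls consist of few intervals. Le and Wulff-Nilsen~\cite{LW} and Karczmarz and Zheng~\cite{KZ} bound the number of ways in which distances can behave on one piece of an $r$-division. Zheng has extended this approach to the diameter with real edge lengths; see the account in~\cite{ZP}. Sections~\ref{sec:stage1} and~\ref{sec:stage2} build on these ideas. All of these algorithms find the farthest vertex from a single source. We need the farthest vertex from a set of up to $n$ sources, each of which depends on the previous answers.

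Our reduction for trees borrows two ideas from dynamic lower bounds. It encodes a $\sqrt n\times\sqrt n$ matrix in a sparse graph, as in~\cite{AD}, and it makes old insertions irrelevant by using decreasing offsets, as in~\cite{RZ}.

\section{Preliminaries}
\label{sec:prelim}

We work in the real RAM with square roots. The parameters $h$, $d$ and $\eps$ are constants, and $\tilde O(\cdot)$ hides factors polylogarithmic in $n$. Our algorithms always return a correct answer. If an algorithm or a cited subroutine is randomised, its time bound is an expected one. Ties in Problem~\ref{prob:greedy} may be broken arbitrarily. The points chosen so far are called \emph{centres}, and $S$ denotes the set of centres.

The graph $G=(V,E)$ is connected and undirected, and has positive edge lengths. We write $\dist$ for distances in $G$ and $\dist_R$ for distances in a subgraph $R$. Let $\ball(s,\rho)=\{v\in V:\dist(s,v)\le\rho\}$. Every subgraph of a $K_h$-minor-free graph has a linear number of edges.

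An \emph{$r$-division} covers the edges of $G$ by $O(n/r)$ subgraphs called \emph{pieces}. Each piece $R$ has $O(r)$ vertices, of which $O(\sqrt r)$ also belong to other pieces. These form the \emph{boundary} $\partial R$, and the rest form the \emph{interior} $R^\circ$. For $K_h$-minor-free graphs, an $r$-division can be computed in $\tilde O(n^{3/2})$ time~\cite{AST,Fre}. For triangulated planar graphs it can be computed in $O(n)$ time, so that every piece is connected and its boundary lies on $O(1)$ of its faces~\cite{KMS}.

Let $v$ be a vertex of a piece $R$. Splitting a shortest path to $v$ at its last vertex in $\partial R$, if there is one, shows that every nonempty set $A\subseteq V$ satisfies
\begin{equation}
\label{eq:piece}
\dist(v,A)=\min\Big\{\dist_R(v,A\cap R^\circ),\ \min_{x\in\partial R}\big(\dist(x,A)+\dist_R(x,v)\big)\Big\}.
\end{equation}
So if $\dist(x,A)$ is known for all $x\in\partial R$, one run of Dijkstra's algorithm in $R$ gives $\dist(v,A)$ for all vertices $v$ of $R$. We call this a \emph{scan} of $R$. It takes $\tilde O(r)$ time.

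\section{Technical Overview}

This section describes the ideas behind the graph algorithms, and states our remaining results. The proofs are in Sections~\ref{sec:stage1}--\ref{sec:lower}.

\subsection{Algorithm for minor-free graphs}

Balls in a minor-free graph have bounded VC-dimension. The set of vertices within distance $\rho$ of $S$ is a union of many balls, and such unions do not. Moreover, all of these balls change whenever $\rho$ does. We deal with this in three stages.

In Stage~1, we list the symmetric difference of any two balls in sublinear time plus the output size. In Stage~2, we show that every ball is close to one of a few representative balls. We order the vertices so that each representative consists of few intervals. Together with Stage~1, this lets us write any ball, of any real radius, as a sublinear number of intervals in sublinear time. In Stage~3, we split the traversal into short phases. All centres from earlier phases are summarised by one number per vertex, and only the centres of the current phase are treated as balls. A farthest vertex is then found by sampling from the vertices that are not yet covered.

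\subsection{Algorithm for planar graphs}

As in the bounded treewidth algorithm of~\cite{EHS}, each step queries every piece and rebuilds the piece that contains the new centre. The structure of~\cite{ZP} finds the farthest vertex from sources that lie on one face. Our sources enter a piece through several faces at once, and some of them lie in its interior. We remove the first obstacle by unrolling the piece into a constant number of copies. We remove the second by sorting the vertices by their distance to the interior centres. We show that this distance has to be examined in only one short block of the sorted order.

\subsection{Algorithm for Euclidean point sets}

A new centre changes only $O(1)$ clusters~\cite{FeGr,HM}. Rather than visiting their points, we describe each of these clusters by $O(1)$ halfspaces and query a range searching structure.

\begin{theorem}
\label{thm:euclid}
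Fix $d\ge2$ and $\eps>0$. A greedy permutation of $n$ points in $\R^d$ can be computed in $O(n^{2d/(d+1)+\eps})$ time.
\end{theorem}

\subsection{Lower bounds}

Each of our three constructions contains a sequence of points that the traversal is expected to follow. Along this sequence, the traversal tests whether some point of a large set is farther than a threshold. It leaves the sequence as soon as one is. The first bound is unconditional.

\begin{theorem}
\label{thm:doubling}
Let $n$ be large and even, and let $\Phi\ge n^2$. There is a family of $n$-point metrics, of spread at most $\Phi$ and doubling dimension $O(1)$, on which any algorithm that outputs a greedy permutation with probability at least $2/3$ needs $\Omega(n\cdot\min\{n,\log\Phi\})$ distance queries. This holds even if the algorithm may choose the first point.
\end{theorem}

The other two bounds are reductions.

\begin{theorem}
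\label{thm:trees}
Suppose that Problem~\ref{prob:greedy} can be solved in $O(n^\alpha)$ time, where $\alpha\ge1$, on trees with polynomially bounded integer edge lengths. Then a negative triangle in an $N$-vertex graph with polynomially bounded integer weights can be detected in $O(N^{2\alpha})$ time.
\end{theorem}

The cubic barrier for negative triangles was broken only recently, by Alman and Vassilevska Williams~\cite{AV}. By Theorem~\ref{thm:trees}, any improvement of the exponent $3/2$ in~\cite{EHS} has to break it as well.

Hopcroft's problem asks whether any of $n$ points in $\R^d$ lies on any of $n$ hyperplanes. The best exponent that we know of in the real RAM is $2d/(d+1)$; see~\cite{CZ}.

\begin{theorem}
\label{thm:hopcroft}
Fix $d\ge2$. Hopcroft's problem in $\R^d$, with integer coordinates and coefficients of any size, reduces in $O(n)$ real RAM operations to Problem~\ref{prob:greedy} on $4n+1$ points in $\R^d$.
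\end{theorem}

\section{Stage 1: Difference queries}
\label{sec:stage1}

In Sections~\ref{sec:stage1}--\ref{sec:stage3}, the graph $G$ is $K_h$-minor-free. We set
\[
k=h-1\ge2\qquad\text{and}\qquad y=n^{2/(6k+1)},
\]
so that $y^3\le n$. Besides $r$-divisions and sparsity, we need one property of such graphs.

\begin{lemma}[\cite{BT,CEV}; see Theorem~1 in~\cite{LW}]
\label{lem:vc}
In an edge-weighted $K_h$-minor-free graph, the family of all balls has VC-dimension at most $k$.
\end{lemma}

We use it in the following form. Similar bounds for shifted balls appear in~\cite{KZ,LW}.

\begin{lemma}
\label{lem:patterns}
Let $x_1,\ldots,x_m$ be vertices, not necessarily distinct, and let $\lambda_1,\ldots,\lambda_m\in\R$. As $s$ ranges over $V$ and $\rho$ ranges over $\R$, there are $O(m^k)$ distinct sets $\{i:\dist(s,x_i)+\lambda_i\le\rho\}$.
\end{lemma}

\begin{proof}
Adding the same number to every $\lambda_i$ does not change the family, so assume that $\lambda_i>0$. Attach a new leaf to $x_i$ by an edge of length $\lambda_i$, for each $i$. The graph remains $K_h$-minor-free. Each set in the family is the intersection of a ball with the $m$ new leaves. The bound follows from Lemma~\ref{lem:vc} and the Sauer--Shelah lemma.
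\end{proof}

From now on, a ball in a query is specified by a vertex and a radius.

\begin{lemma}
\label{lem:difference}
There is a data structure that
\begin{enumerate}[label=(\roman*),noitemsep]
\item given two vertices, returns their distance in $\tilde O(y^2)$ time, and
\item given two balls, lists their symmetric difference $Z$ in $\tilde O(n/y+|Z|)$ time.
\end{enumerate}
In addition to these query times, it spends $\tilde O(n^2/y+ny^{3k})$ time in total, regardless of the number of queries.
\end{lemma}

\begin{proof}
We begin with the preprocessing. Compute an $r$-division for $r=\lceil y^2\rceil$. Run Dijkstra's algorithm in $G$ from each of the $O(n/y)$ boundary vertices. For each piece $R$ and each $x\in\partial R$, compute and sort the finite values $\dist_R(x,v)$. This takes $\tilde O(n^2/y)$ time. We can now scan any piece with $A=\{s\}$, for any vertex $s$, which proves~(i).

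Next we describe how subsets of a piece are stored. Fix a balanced binary tree whose leaves are the vertices of $R$. A subset gives a \emph{name} to every node. The name of a leaf is $1$ if it belongs to the subset, and $0$ otherwise. Each internal node has a dictionary that maps the pair of names of its children to its own name, and that creates a fresh name for each new pair. Naming all nodes takes $\tilde O(r)$ time. Two subsets give a node the same name exactly when they agree on the leaves below it. So we can list their symmetric difference in $O(\log n)$ time per element, by descending from the root wherever the names differ.

To answer~(ii), we find the named subset $\ball(s,\rho)\cap V(R)$ for both balls and every piece $R$. At most one piece has $s$ in its interior, and we scan it. For any other piece $R$, define the \emph{signature} of $(s,\rho)$ to be the vector that records, for each $x\in\partial R$, the number of vertices $v$ of $R$ with
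\begin{equation}
\label{eq:signature}
\dist(s,x)+\dist_R(x,v)\le\rho .
\end{equation}
Binary search gives the signature in $\tilde O(y)$ time. The signature determines the set of pairs $(x,v)$ that satisfy~\eqref{eq:signature}, and vice versa. By~\eqref{eq:piece}, it therefore determines $\ball(s,\rho)\cap V(R)$. We look it up in a dictionary for $R$. If it is new, we scan $R$, name the subset, and store the result.

It remains to bound the time. Computing and looking up signatures takes $\tilde O((n/r)\cdot y)=\tilde O(n/y)$ time per query. Only boundary vertices are listed more than once, so the descents take $\tilde O(n/y+|Z|)$ time. A piece has $O(y^3)$ pairs $(x,v)$. By Lemma~\ref{lem:patterns}, with the values $\dist_R(x,v)$ as offsets, it has $O(y^{3k})$ signatures. Hence all new signatures together cost $\tilde O((n/r)\cdot y^{3k}\cdot r)=\tilde O(ny^{3k})$ time.
\end{proof}

\section{Stage 2: Interval queries}
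\label{sec:stage2}

Our next goal is an order of $V$ in which every ball consists of few intervals that can be found quickly. We use spanning paths of low crossing number. The time bound below is that of the direct implementation of Welzl's reweighting algorithm, which tests every pair of elements against every set in each of $g$ rounds.

\begin{lemma}[\cite{CW,Wel}]
\label{lem:welzl}
Let $\mathcal F$ be a family of $N$ subsets of a set of size at most $g$. Suppose that, for every $m$, any $m$ members of $\mathcal F$ divide the set into $O(m^k)$ classes of elements with the same membership. Then in $\tilde O(g^3N)$ time one can order the set so that every member of $\mathcal F$ is a union of $O(g^{1-1/k}\log g+\log N)$ intervals.
\end{lemma}

Applying this to all balls and all vertices would be too slow, so we apply it to a few balls and to small groups of vertices.

\begin{lemma}
\label{lem:intervals}
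One can compute an order of $V$ and a data structure that returns any given ball as a union of intervals in this order. With probability $1-O(n^{-6})$, every query takes $\tilde O(n/y)$ time and returns $\tilde O(n/y)$ intervals. Otherwise, queries take $\tilde O(n)$ time. In addition to the query times, the structure spends $\tilde O(n^2/y+ny^{3k})$ time in total.
\end{lemma}

\begin{proof}
First we choose the representative balls. Then we construct the order, and finally we answer queries.

Let $Y$ consist of $\lceil10y\ln n\rceil$ independent, uniformly random vertices. Call the intersection of a ball with $Y$ its \emph{trace}. A fixed set of more than $n/y$ vertices avoids $Y$ with probability at most $n^{-10}$, and there are at most $n^2+1$ distinct balls. So with probability $1-O(n^{-6})$,
\begin{equation}
\label{eq:good}
\text{any two balls with the same trace differ in at most $n/y$ vertices.}
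\end{equation}
Run Dijkstra's algorithm from each vertex of $Y$. Every trace arises from a vertex $s$ and a radius in $\{-1\}\cup\{\dist(s,u):u\in Y\}$, so we can list all traces in $\tilde O(ny^2)$ time. By Lemma~\ref{lem:patterns}, there are $N=\tilde O(y^k)$ of them. For each trace, choose one ball as its \emph{representative}. Compute all representatives explicitly, in $\tilde O(nN)$ time.

Any $m$ balls $\ball(s_i,\rho_i)$ divide $V$ into $O(m^k)$ classes. To see this, apply Lemma~\ref{lem:patterns} with $x_i=s_i$, $\lambda_i=-\rho_i$ and $\rho=0$. Split $V$ arbitrarily into $O(n/g)$ groups of at most $g=\lceil y^k\rceil$ vertices. Order each group by applying Lemma~\ref{lem:welzl} to the representatives, and concatenate the orders. This takes $\tilde O((n/g)\cdot g^3N)=\tilde O(ny^{3k})$ time. Each representative is now a union of $\tilde O((n/g)\cdot g^{1-1/k})=\tilde O(n/y)$ intervals, which we store.

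Given a ball, compute its trace in $\tilde O(y)$ time and look up the representative. Use Lemma~\ref{lem:difference} to list the symmetric difference $Z$ of the two balls. Then flip the membership of each vertex of $Z$ in a copy of the stored intervals. Each flip adds at most one interval. The answer is always correct, and if~\eqref{eq:good} holds then $|Z|\le n/y$.
\end{proof}

Property~\eqref{eq:good} concerns all balls at once, so the bounds also hold for adaptively chosen queries.

\section{Stage 3: Greedy permutations of minor-free graphs}
\label{sec:stage3}

We now combine the two data structures to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Build the structures of Lemmas~\ref{lem:difference} and~\ref{lem:intervals}. Divide the traversal into phases of $T=\lceil\sqrt y\rceil$ steps. Let $S_0$ be the set of centres at the start of a phase. At that moment, compute $f(v)=\dist(v,S_0)$ for all $v\in V$ by one run of Dijkstra's algorithm. Represent $v$ by the point in the plane whose coordinates are its position in the order and $f(v)$. Build a range tree on these points. It can count the points in an axis-parallel rectangle, and sample one of them uniformly, in $\tilde O(1)$ time. Starting a phase takes $\tilde O(n)$ time.

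Consider one step of the phase. For $\rho\ge0$, let
\[
U(\rho)=\{v:\dist(v,S)>\rho\}=\{v:f(v)>\rho\}\setminus\bigcup_{s\in S\setminus S_0}\ball(s,\rho).
\]
We can test whether $U(\rho)$ is empty, and otherwise sample from it uniformly, as follows. Query Lemma~\ref{lem:intervals} for each of the at most $T$ balls. Sort the resulting intervals, and compute the disjoint gaps between them. Then $U(\rho)$ is the disjoint union, over all gaps $I$, of the points in the rectangle $I\times(\rho,\infty)$. Choose a gap with probability proportional to its count, and sample from its rectangle.

To find the next centre, we use the standard random search for a maximum. Start with $\rho=0$, so that $U(\rho)=V\setminus S$ is not empty. While $U(\rho)$ is not empty, sample $v\in U(\rho)$ and set
\[
\rho=\dist(v,S)=\min\Big\{f(v),\min_{s\in S\setminus S_0}\dist(s,v)\Big\},
\]
which we evaluate by Lemma~\ref{lem:difference}(i). When the loop stops, no vertex is farther from $S$ than the last sample. So the last sample is a valid next centre.

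We turn to the running time. With probability at least $1/2$, the sample is among the $\lceil|U(\rho)|/2\rceil$ farthest vertices of $U(\rho)$. In that case, the size of $U(\rho)$ at least halves. So a step has $O(\log n)$ iterations in expectation. If~\eqref{eq:good} holds, an iteration takes $\tilde O(T(n/y+y^2))=\tilde O(Tn/y)$ time. The total time is then
\[
\tilde O\Big(\frac{n^2}{y}+ny^{3k}+\frac nT\cdot n+n\cdot\frac{Tn}{y}\Big)
=\tilde O\Big(ny^{3k}+\frac{n^2}{\sqrt y}\Big)=\tilde O\big(n^{2-1/(6k+1)}\big).
\]
If~\eqref{eq:good} fails, the expected time is $\tilde O(n^3)$, so this case contributes $o(1)$ overall. Since $6k+1=6h-5$, the theorem follows.
\end{proof}

\section{Algorithm for planar graphs}
\label{sec:planar}

Triangulate $G$ with edges that are too long to change any distance. Compute an $r$-division with $r=\lceil\sqrt n\rceil$ as in~\cite{KMS}. We use two known data structures.

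\begin{lemma}[Theorem~1.1 in~\cite{MP}]
\label{lem:oracle}
A weighted planar graph can be preprocessed in $n^{1+o(1)}$ time so that the distance between any two vertices can be returned in $\tilde O(1)$ time.
\end{lemma}

\begin{lemma}[Theorem~2 in~\cite{ZP}]
\label{lem:zp}
Let $H$ be a connected weighted plane graph with $N$ vertices, let $B$ be a set of $b$ vertices on one face of $H$, and let $X\subseteq V(H)$. After $\tilde O(N+b|X|)$ preprocessing time, the following query takes $\tilde O(b)$ time. Given weights $\omega:B\to\R$ with $\omega(x')\le\omega(x)+\dist_H(x,x')$ for all $x,x'\in B$, return
\[
\max_{v\in X}\ \min_{x\in B}\big(\omega(x)+\dist_H(x,v)\big).
\]
\end{lemma}

In~\cite{ZP}, the maximum is reported separately for each Voronoi cell, in time near-linear in the complexity of the cell. These complexities sum to $O(b)$, which gives the form above.

The boundary of a piece may lie on several faces, and we have to minimise over all of them at once. The next lemma reduces this to one face. It cuts along shortest paths and passes to a finite part of the universal cover, a technique from algorithms for surface graphs; see for example~\cite{Kutz}.

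\begin{lemma}
\label{lem:unroll}
For each piece $R$, one can construct in $\tilde O(r)$ time a plane graph $R'$ with $O(r)$ vertices, a homomorphism $\pi:R'\to R$ that preserves edge lengths, and a vertex $\hat v\in\pi^{-1}(v)$ for each vertex $v$ of $R$, so that
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\pi^{-1}(\partial R)$ has $O(\sqrt r)$ vertices, all on the outer face of $R'$, and
\item for any vertices $v$ and $x$ of $R$, some shortest path from $v$ to $x$ in $R$ is the image of a path in $R'$ that starts at $\hat v$.
\end{enumerate}
\end{lemma}

\begin{proof}
First we cut the piece open. Then we glue copies of it together and verify the two properties.

Draw $R$ on the sphere, and let $F_0,\ldots,F_{c-1}$ be the $c=O(1)$ faces that contain $\partial R$. Remove a small open disk from each $F_i$, leaving a boundary circle $C_i$. Call the resulting surface $\Sigma$. Take a shortest path tree of $R$ rooted at a vertex $w_0$ of $F_0$. For $i\ge1$, let $P_i$ be the tree path from $w_0$ to a vertex $w_i$ of $F_i$. For $i\ge0$, join $w_i$ to $C_i$ by a curve inside $F_i$. These curves and paths form a plane tree with its root on $C_0$ and one leaf on each other circle.

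Push each root-to-leaf path of this tree slightly to its left, pushing paths that are further left by a larger amount. We obtain disjoint arcs $\gamma_1,\ldots,\gamma_{c-1}$, where $\gamma_i$ joins $C_0$ to $C_i$. The arc $\gamma_i$ avoids all vertices of $R$ and all edges of $P_i$. It crosses any other edge at most once for each endpoint that the edge has on $P_i$. Cutting $\Sigma$ along the arcs gives a disk, which we call a \emph{tile}.

For the analysis only, lengthen the edges by generic infinitesimal amounts, with much larger amounts for non-tree edges. Shortest paths become unique, and each $P_i$ is one of them. So a shortest path meets $P_i$ in a single subpath or not at all, and it crosses $\gamma_i$ at most twice. Therefore any two vertices are joined by a shortest path with fewer than $2c$ crossings in total.

The universal cover of $\Sigma$ consists of copies of the tile, glued along copies of the arcs in the pattern of a tree of degree $2(c-1)$. Fix a central tile, and let $\Delta$ be the union of the tiles at most $2c$ steps from it. Then $\Delta$ is a closed disk made of $O(1)$ tiles. Let $R'$ consist of the lifted vertices and edges that lie entirely in $\Delta$. Let $\pi$ be the covering map, and let $\hat v$ be the copy of $v$ in the central tile. Once we know which arcs each edge crosses, $R'$ can be built in $O(r)$ time.

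A path with fewer than $2c$ crossings lifts from $\hat v$ to a path inside $\Delta$, which proves~(ii). Each vertex has $O(1)$ copies in $\Delta$. Each $x\in\partial R$ can be joined to some circle $C_i$ by a curve that otherwise avoids $R$. The lift of this curve from any copy of $x$ reaches the boundary of $\Delta$ without meeting $R'$ again. This proves~(i).
\end{proof}

For a vertex $v$ of a piece $R$, define
\[
f_R(v)=\dist_R(v,S\cap R^\circ)\qquad\text{and}\qquad g_R(v)=\min_{x\in\partial R}\big(\dist(x,S)+\dist_R(x,v)\big),
\]
where $f_R(v)=\infty$ if $R^\circ$ contains no centre. By~\eqref{eq:piece}, $\dist(v,S)=\min\{f_R(v),g_R(v)\}$.

\begin{lemma}
\label{lem:target}
A set $X$ of vertices of $R$ can be preprocessed in $\tilde O(r+\sqrt r\,|X|)$ time so that, for any $S$, given $\dist(x,S)$ for all $x\in\partial R$, one can compute $\max_{v\in X}g_R(v)$ in $\tilde O(\sqrt r)$ time.
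\end{lemma}

\begin{proof}
Let $\Lambda$ be the total edge length of the triangulated graph, so that $g_R(v)\le2\Lambda$. Make $R'$ connected by adding bridges of length $3\Lambda$. Bridges do not split any face. Call the result $H$. Apply Lemma~\ref{lem:zp} with $B=\pi^{-1}(\partial R)$, targets $\{\hat v:v\in X\}$, and weights $\omega(x)=\dist(\pi(x),S)$.

A path in $H$ either uses a bridge, or projects to a walk in $R$ of the same length. So $\dist_H(x,x')\ge\dist(\pi(x),\pi(x'))$, and the condition on $\omega$ follows from the triangle inequality. For the same reason, $\min_{x\in B}(\omega(x)+\dist_H(x,\hat v))\ge g_R(v)$. Lemma~\ref{lem:unroll}(ii) gives the reverse inequality.
\end{proof}

It remains to account for the interior centres, and to maintain the pieces over time.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
We first describe how a piece is built, then how it is queried, and then one step of the traversal.

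To \emph{build} a piece $R$, compute $f_R$ and sort the vertices by non-increasing $f_R$. Cut the sorted list into blocks $U_1,\ldots,U_\beta$ of $O(\sqrt r)$ vertices each, where $\beta=O(\sqrt r)$. Place a balanced binary tree over the blocks. For each node, apply Lemma~\ref{lem:target} to the union of the blocks below it. There are $O(\sqrt r)$ nodes and their sets have total size $\tilde O(r)$, so a build takes $\tilde O(r^{3/2})$ time.

Define
\[
\varphi_i=\min_{v\in U_i}f_R(v),\qquad \Gamma_i=\max_{v\in U_1\cup\cdots\cup U_i}g_R(v),\qquad\Gamma_0=0.
\]
Any $\Gamma_i$ can be computed from $O(\log r)$ nodes in $\tilde O(\sqrt r)$ time. Let $j\ge1$ be the smallest index with $\Gamma_j\ge\varphi_j$, or $j=\beta$ if there is none. We call $U_j$ the \emph{active block}, and we claim that
\begin{equation}
\label{eq:active}
\max_{v\in V(R)}\dist(v,S)=\max\Big\{\Gamma_{j-1},\ \max_{v\in U_j}\dist(v,S)\Big\}.
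\end{equation}
A vertex $v$ in an earlier block has $g_R(v)\le\Gamma_{j-1}<\varphi_{j-1}\le f_R(v)$. So the largest distance to $S$ in the earlier blocks is exactly $\Gamma_{j-1}$. If there are later blocks, then $\Gamma_j\ge\varphi_j$. Hence some vertex in the first $j$ blocks has both $g_R$ and $f_R$ at least $\varphi_j$. Every vertex in a later block has $f_R$ at most $\varphi_j$, so the later blocks can be ignored. This proves~\eqref{eq:active}.

The algorithm stores $\dist(v,S)$ for all boundary vertices and all vertices of active blocks. There are $O(n/\sqrt r)$ such values. For $S=\{p_1\}$, we compute all distances by Dijkstra's algorithm and build every piece. When a new centre $s$ is added, we do the following.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Update each stored value with one query to Lemma~\ref{lem:oracle}.
\item If $s$ is in the interior of a piece, build this piece again and reset its index to $j=1$.
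\item In every piece, increase $j$ while $j<\beta$ and $\Gamma_j<\varphi_j$. If the piece was just built or $j$ has changed, scan it to obtain the values in its active block.
\item Evaluate~\eqref{eq:active} in every piece. Scan a piece with the largest value to find the next centre.
\end{enumerate}
Steps (c) and (d) are also run after the initial builds, with $j=1$. Between two builds of a piece, $f_R$ is fixed and $g_R$ can only decrease. So an index with $\Gamma_i<\varphi_i$ keeps this property, and step~(c) finds the active block correctly.

The index $j$ increases at most $\beta$ times between two builds. These increases and their scans cost $\tilde O(r^{3/2})$ time, which we charge to the build. There are $O(n)$ builds. All other work takes $\tilde O(n/\sqrt r+r)$ time per centre. The total time is $n^{1+o(1)}+\tilde O(nr^{3/2}+n^2/\sqrt r)=\tilde O(n^{7/4})$.
\end{proof}

\section{Algorithm for Euclidean point sets}
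\label{sec:euclid}

A \emph{$c$-query} on a point set consists of a point $s$ and $c$ closed halfspaces. It asks for the point farthest from $s$ among those that lie in all $c$ halfspaces. We answer such queries with a multi-level structure in the manner of~\cite{CSW}, built from three known results. Below, simplices are relatively open and may be unbounded or lower-dimensional. A hyperplane \emph{crosses} a simplex if it meets it without containing it. The parameter $t$ is a large constant, and the constants hidden in $O(t^d)$ and $O(t^{1-1/d})$ do not depend on it.

\begin{enumerate}[noitemsep]
\item[(F)] A set of $m$ points in $\R^d$ can be preprocessed in $O(m^{\lceil d/2\rceil+\eps})$ time to answer $0$-queries in $O(m^\eps)$ time~\cite{AM}.
\item[(C)] Given $m$ hyperplanes, $\R^d$ can be partitioned in $O(m)$ time into $O(t^d)$ simplices, each crossed by at most $m/t$ of the hyperplanes~\cite{Cha}.
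\item[(P)] A set of $m\ge2t$ points can be partitioned in $O(m)$ time into at most $t$ classes of size $O(m/t)$, each enclosed in a simplex, so that any hyperplane crosses $O(t^{1-1/d})$ of the simplices~\cite{Mat}. The constant in $O(m/t)$ is absolute.
\end{enumerate}

\begin{lemma}
\label{lem:range}
For constant $c$ and any $\eps>0$, a set of $n$ points in $\R^d$ can be preprocessed in $O(n^{2d/(d+1)+\eps})$ time to answer $c$-queries in $O(n^{(d-1)/(d+1)+\eps})$ time.
\end{lemma}

\begin{proof}
We first show, by induction on $c$, that $m$ points admit a structure with $O(m^{d+\eps})$ preprocessing time and $O(m^\eps)$ query time for every $\eps>0$. The case $c=0$ follows from~(F). For $c\ge1$, dualise the points to hyperplanes, so that the hyperplane bounding the first halfspace becomes a point. We use one duality for each coordinate axis, so that every query hyperplane is non-vertical in one of them. Apply~(C). For each simplex, the hyperplanes that do not cross it lie above it, lie below it, or contain it. Store each of these three sets in a structure for $(c-1)$-queries, and recurse on the crossing hyperplanes. The preprocessing and query times satisfy
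\[
P_c(m)\le O(t^d)\,P_c(m/t)+O(P_{c-1}(m)),\qquad Q_c(m)\le Q_c(m/t)+O(Q_{c-1}(m)).
\]
For large $t$, these recurrences give the claimed bounds.

Now let $\ell=\lceil n^{1/(d+1)}\rceil$. Apply~(P) recursively until each class has at most $\ell$ points. This gives a tree of depth $O(\log n)$. At each leaf, build the structure of the previous paragraph. At every node, split its points into as few groups of size at most $\ell^2$ as possible, and build~(F) on each group. Since $2(\lceil d/2\rceil-1)\le d-1$, all of this takes $n^{1+O(\eps)}\ell^{d-1}$ time.

A query descends into the nodes whose simplex is crossed by one of the $c$ bounding hyperplanes. For large $t$, it visits $O((n/\ell)^{1-1/d+\eps})$ nodes. At a crossed leaf, we use the leaf structure. At a node that is not crossed, either all of its points lie in all $c$ halfspaces, or none do. In the first case, we query each of its groups. These nodes have disjoint point sets, so we query at most $n/\ell^2$ groups plus one group per node. Both $(n/\ell)^{1-1/d}$ and $n/\ell^2$ are $O(n^{(d-1)/(d+1)})$. Rescaling $\eps$ completes the proof.
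\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
For each centre $s$, let $P_s=\{p\in P:|p-s|=\dist(p,S)\}$. We keep the point of $P_s$ farthest from $s$ in a heap, keyed by its distance to $s$. The top of the heap is a valid next centre $q$. Let $\rho$ be its key.

After $q$ is added, every point is within distance $\rho$ of $S$. The centres are pairwise at least $\rho$ apart, since the distances at which centres are chosen never increase. So any cube of side $O(\rho)$ contains $O(1)$ centres. We can list them in $\tilde O(1)$ time by storing $S$ in a dynamic range tree.

The set $P_s$ changes only if some $p\in P_s$ has $|p-q|<|p-s|\le\rho$. So it suffices to compute new heap entries for the $O(1)$ centres $s$ within distance $2\rho$ of $q$, including $q$ itself. The set $P_s$ lies in the cube of side $2\rho$ centred at $s$. If a point of this cube is closer to another centre $s'$ than to $s$, then $|s-s'|<2\sqrt d\,\rho$. Hence $P_s$ is the intersection of $P$ with the cube and with $O(1)$ halfspaces bounded by bisectors. Its heap entry is found by one $c$-query, for a constant $c$ that depends on $d$. In total we make $O(n)$ queries to Lemma~\ref{lem:range}.
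\end{proof}

\section{Lower bounds}
\label{sec:lower}

We begin with doubling metrics, where the construction is simplest. We then treat trees and Euclidean point sets.

\subsection{Doubling metrics}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Let $M=\min\{\lfloor n/4\rfloor-1,\lfloor\log_2(\Phi/n)\rfloor-2\}$ and $N=n/2-M-1$, so that $MN=\Omega(n\cdot\min\{n,\log\Phi\})$. Let $R_i=2^{M-i+2}N$. Choose a \emph{hidden pair} $(i^*,j^*)$ with $0\le i^*<M$ and $1\le j^*\le N$.

Let $X$ consist of the points $x_0,\ldots,x_M,c_1,\ldots,c_N$, in this order. Set $\dist(c_j,c_{j'})=2|j-j'|$. For a point $p$ that comes after $x_i$, set
\[
\dist(x_i,p)=\begin{cases}R_i+2&\text{if $i=i^*$ and $p=c_{j^*}$,}\\R_i+1&\text{if $p=x_{i+1}$,}\\R_i&\text{otherwise.}\end{cases}
\]
In a triangle whose first point is $x_i$, two sides lie in $[R_i,R_i+2]$ and the third lies in $[2,R_i]$. So $X$ is a metric space. The input consists of two copies of $X$. Two points in different copies are at distance $2R_0$, plus $1$ for each of them that is a copy of $x_0$. Distances within a copy lie in $[2,R_0+2]$, so the triangle inequality still holds.

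The spread is $R_0+1\le\Phi$. Map $x_i$ to $R_i$ and $c_j$ to $2j$ on the real line, and shift the second copy by $3R_0$. Every distance is between $1/2$ and $5/2$ times the distance of the images. Therefore the doubling dimension is bounded by an absolute constant.

Consider any greedy permutation. Its second point is $x_0$ in the copy that does not contain the first point. From then on, centres in the other copy do not affect this copy, so the permutation induces a greedy permutation of $X$ that starts at $x_0$. Once $x_0,\ldots,x_i$ have been chosen, $x_i$ is the nearest centre of every remaining point of $X$. The next point is $x_{i+1}$ if $i<i^*$, and $c_{j^*}$ if $i=i^*$. So the output determines the hidden pair.

The answer to a distance query reveals at most whether one particular pair is the hidden one. If the hidden pair is uniformly random, an algorithm with $q$ queries identifies it with probability at most $(q+1)/(MN)$. Hence $q=\Omega(MN)$.
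\end{proof}

\subsection{Trees}

We first show how to make the traversal carry out a prescribed sequence of tests.

\begin{definition}[Schedule]
Let $H$ be a tree with positive integer edge lengths. A schedule is a sequence of entries $(a_t,\lambda_t,\tau_t)$ for $1\le t\le M$, where $a_t$ is a vertex of $H$, the offsets $\lambda_t$ are integers, and the thresholds $\tau_1>\cdots>\tau_M$ are integers. Entry $t$ offers the value $\lambda_t+\dist(a_t,v)$ to each vertex $v$. Test $t$ passes if every vertex of $H$ is offered a value of at most $\tau_t$ by one of the first $t$ entries.
\end{definition}

\begin{lemma}
\label{lem:schedule}
Given $H$ and a schedule, one can construct in linear time a tree with $2M+1$ additional vertices, and a first vertex, so that any greedy permutation from this vertex determines whether all tests pass.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the maximum of the total length of $H$, all $|\lambda_t|$, and all $|\tau_t|+1$. Set $a_{M+1}=a_1$ and $\lambda_{M+1}=0$. For $1\le t\le M+1$, attach a new vertex $s_t$ to $a_t$ by an edge of length $10\Lambda+\lambda_t$. For $2\le t\le M+1$, attach a new leaf $o_t$ to $s_t$ by an edge of length $10\Lambda+\tau_{t-1}+1/2$. All new edges have length in $[9\Lambda,11\Lambda]$. The first vertex is $s_1$.

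Each $o_t$ is at distance at least $27\Lambda$ from $s_1$ and from every other $o_{t'}$. All remaining vertices are within $23\Lambda$ of $s_1$. So the next $M$ centres are the leaves $o_t$.

Suppose that the centres are these leaves together with $s_1,\ldots,s_t$, where $t\le M$. For $t'>t$, every centre other than $o_{t'}$ is at distance at least $18\Lambda$ from $s_{t'}$. So $\dist(s_{t'},S)=10\Lambda+\tau_{t'-1}+1/2$, which is largest for $t'=t+1$. A vertex $v$ of $H$ is within $12\Lambda$ of $s_1$, and at least $18\Lambda$ from every $o_{t'}$. So $\dist(v,S)$ equals $10\Lambda$ plus the smallest value offered to $v$ by the first $t$ entries. Therefore the next centre is $s_{t+1}$ if test $t$ passes, and a vertex of $H$ otherwise. All tests pass exactly when the first $2M+1$ centres avoid $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Give missing edges a large weight, and then negate and shift the weights. This turns negative triangle detection into the following problem. Given $N\times N$ matrices $A,B,C$ with entries in $\{1,\ldots,W\}$, where $W=N^{O(1)}$, decide whether $A[l,i]+B[i,j]>C[l,j]$ for some $l,i,j$.

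Let $K=2W$. The tree $H$ has a hub $x$ and $N$ paths $x,q_{i,1},\ldots,q_{i,N}$, whose edges have length $K$. Attach a leaf $p_{i,j}$ to $q_{i,j}$ by an edge of length $B[i,j]$. The schedule has $N$ rounds. In round $l$, let $\beta=-4NKl$. The round consists of $N$ row entries followed by $N$ column entries:
\[
\begin{array}{lll}
\text{row entry $i$:}&\big(q_{i,N},\ \ \beta+A[l,i]-NK,\ \ \beta+(N+1)K+N-i\big)&\text{for }1\le i\le N,\\[3pt]
\text{column entry $j$:}&\big(x,\ \ \beta+C[l,j]-2jK,\ \ \beta+C[l,j]-jK\big)&\text{for }1\le j\le N.
\end{array}
\]
Since $K>W$, the thresholds decrease within a round. They lie strictly between $\beta-NK$ and $\beta+3NK$, so they also decrease from one round to the next.

Every vertex of $H$ is within $2NK+W$ of $q_{1,N}$. So the first row entry of a round offers at most $\beta+(N+1)K$ to every vertex, and the tests of all row entries pass.

Now consider the test of column entry $j$ in round $l$. Its threshold is $\tau=\beta+C[l,j]-jK<\beta$. This entry offers $\tau-jK+\dist(x,v)$ to $v$. This is at most $\tau$ for $x$, for $q_{i,j'}$ with $j'\le j$, and for $p_{i,j'}$ with $j'<j$. Row entry $i$ of the same round offers
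\begin{equation}
\label{eq:row}
\beta+A[l,i]+B[i,j']-j'K
\end{equation}
to $p_{i,j'}$, and less than this to $q_{i,j'}$. For $j'>j$, the value~\eqref{eq:row} is at most $\beta-jK\le\tau$.

Only the leaves $p_{i,j}$ remain. Column entry $j$ offers $\tau+B[i,j]>\tau$ to $p_{i,j}$, and the earlier column entries of the round have larger offsets. The other row entries of the round reach $p_{i,j}$ through $x$, so they offer more than $\beta$. Entries of earlier rounds have offsets larger than $\beta$. So only row entry $i$ can offer $p_{i,j}$ a value of at most $\tau$. By~\eqref{eq:row}, it does so exactly when $A[l,i]+B[i,j]\le C[l,j]$.

Hence some test fails if and only if there is a negative triangle. Lemma~\ref{lem:schedule} gives a tree with $O(N^2)$ vertices. After doubling, its edge lengths are integers of size $O(N^2W)$.
\end{proof}

\subsection{Euclidean point sets}

Two balls of equal radius that touch a hyperplane from opposite sides cover all points near the point of contact, except those very close to the hyperplane. We shrink the input of Hopcroft's problem to a tiny cluster, and present it with one such pair of balls at each scale.

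\begin{proof}[Proof of Theorem~\ref{thm:hopcroft}]
First we normalise the input. Then we construct the point set, and finally we follow the traversal. Let $Q$ be the set of points, and let $h_t=\{x:\langle a_t,x\rangle=b_t\}$ for $1\le t\le n$ be the hyperplanes. Let $\gamma=10^{-3}$ and $\rho_t=\gamma^t$, and let $e_1,\ldots,e_d$ be the standard basis.

Let $M$ be an integer larger than the absolute value of every coordinate of every $a_t$, and let $w=(M^{d-1},\ldots,M,1)$. Then $\langle a_t,w\rangle$ is a nonzero integer. Rewrite the input in the basis $\kappa e_1,\ldots,\kappa e_{d-1},w$, where $\kappa=\gamma/(dM)$, and use these coordinates from now on. Incidences are unchanged. The normal of $h_t$ becomes $a'_t=(\kappa a_{t,1},\ldots,\kappa a_{t,d-1},\langle a_t,w\rangle)$, so $h_t$ has a unit normal $u_t$ with $|u_t-e_d|\le\gamma$. By integrality, a point of $Q$ that is not on $h_t$ is at distance at least $1/|a'_t|$ from it.

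Let $o_t$ be the point of $h_t$ closest to the origin. Let $D\ge1$ bound the norms of all $o_t$ and all points of $Q$, and let $\eta=1/(D\max_t|a'_t|)\le1$. Set $\sigma=\eta\gamma\rho_n$, and scale the input by $\sigma/D$. Now $Q$ and all $o_t$ lie within $\sigma$ of the origin. A point of $Q$ either lies on $h_t$, or is at distance at least $\eta\sigma$ from it.

Let $z=(3e_1+e_d)/5$, and note that $|z-e_d|=1$. The first point is $z_0=z$. For $1\le t\le n$, let $\theta_t=\rho_t-\eta\sigma/2$, and add three points of \emph{level} $t$:
\[
s_t^-=o_t-\rho_tu_t,\qquad s_t^+=o_t+\rho_tu_t,\qquad z_t=s_t^++\theta_t(z-e_d).
\]
Together with $Q$, this gives $4n+1$ points. The points $s_t^-$, $s_t^+$ and $z_t$ are within $3\gamma\rho_t$ of $-\rho_te_d$, $\rho_te_d$ and $\rho_tz$, respectively. The points of $Q$ and the points of levels above $t$ are within $3\gamma\rho_t$ of the origin.

Suppose that the centres are $z_0$ and the points of levels below $t$. We show that the next two centres are $s_t^-$ and $s_t^+$. We also show that the third is $z_t$ if $Q\cap h_t$ is empty, and a point of $Q$ otherwise.

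\begin{enumerate}[label=(\alph*)]
\item We have $0.62\rho_{t-1}\le|z_{t-1}|\le0.64\rho_{t-1}$, and all other centres have norm at least $0.99\rho_{t-1}$. Every remaining point $p$ has norm at most $2\gamma\rho_{t-1}$, so its nearest centre is $z_{t-1}$. The point $p$ is within $3\gamma\rho_t$ of $\rho_t\bar p$ for some $\bar p\in\{-e_d,e_d,z,0\}$. Hence
\[
\frac{|p-z_{t-1}|^2-|z_{t-1}|^2}{\rho_t\rho_{t-1}}=\frac{|p|^2-2\langle p,z_{t-1}\rangle}{\rho_t\rho_{t-1}}
\]
differs from $-2\langle\bar p,z\rangle$ by at most $0.02$. The four values of $-2\langle\bar p,z\rangle$ are $0.4$, $-0.4$, $-0.8$ and $0$. So the next centre is $s_t^-$.

\item Now $s_t^-$ is the nearest centre of every remaining point. Up to an error of $6\gamma\rho_t$, its distance is $2\rho_t$ to $s_t^+$, is $\sqrt{9/5}\,\rho_t$ to $z_t$, and is $\rho_t$ to all others. So the next centre is $s_t^+$.

\item Now $\dist(z_t,S)=\theta_t$, where $\rho_t^2-\rho_t\eta\sigma<\theta_t^2<\rho_t^2$. Let $p$ be any other remaining point, and let $\delta$ be its distance to $h_t$. Its nearest centre is $s_t^-$ or $s_t^+$, so
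\[
\dist(p,S)^2=\rho_t^2-\big(2\rho_t\delta-|p-o_t|^2\big).
\]
If $p\in Q\cap h_t$, then $\delta=0$, and $p$ is farther than $z_t$. In all other cases, we show that the bracket exceeds $\rho_t\eta\sigma$, so that $p$ is closer than $z_t$. If $p\in Q\setminus h_t$, the bracket is at least $2\rho_t\eta\sigma-4\sigma^2>\rho_t\eta\sigma$. If $p$ has level $t'>t$, then
\[
\delta\ge|\langle p,e_d\rangle|-\gamma|p|-\sigma\ge(1/5-6\gamma)\rho_{t'}\ge\rho_{t'}/6
\]
and $|p-o_t|\le2\rho_{t'}$. So the bracket is at least $(1/3-4\gamma)\rho_t\rho_{t'}>\rho_t\eta\sigma$.
\end{enumerate}

By induction on $t$, the first $3n+1$ centres include a point of $Q$ if and only if some point of $Q$ lies on some hyperplane.
\end{proof}

\section{Conclusion}

Exact greedy permutations can be computed in truly subquadratic time on every class of weighted graphs that excludes a fixed minor. In doubling metrics, the dependence on the spread cannot be removed. In $\R^d$ it can be removed at the price of the exponent $2d/(d+1)$, and a smaller exponent would carry over to Hopcroft's problem.

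Our bounds for graphs are not known to be tight. For planar graphs the exponent is $7/4$, whereas the reduction for trees concerns only exponents below $3/2$. Can planar graphs be handled in $\tilde O(n^{3/2})$ time, as for the diameter? For minor-free graphs, can the exponent be bounded away from $2$ independently of $h$?

Theorem~\ref{thm:trees} raises a question in the other direction. Can the new subcubic algorithms for negative triangles~\cite{AV} be used to beat $n^{3/2}$ on trees? The difficulty is that the centres become known only one at a time.

Finally, the hard instances in Theorem~\ref{thm:hopcroft} have exponential spread. It would be interesting to determine the complexity in $\R^d$ as a function of both $n$ and $\Phi$.

\end{document}
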